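# Symplectic realization of quasi-Poisson structures without obstruction theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupriyanov proved that every bivector, Poisson or not, has a formal symplectic realization given by a generalized Bopp shift and two recurrence relations. His proof solves two coupled overdetermined systems and verifies two integrability conditions at each order. We give a one-page algebraic proof of the whole theorem, together with uniqueness, in which no integrability condition arises. A separate short argument sums the series.

## 1. The theorem

Let $U\subset\mathbb R^d$ be open, and let $\Theta^{ij}=-\Theta^{ji}\in C^\infty(U)$ be arbitrary. Repeated indices are summed, and $\sum_{\rm cyc}$ is the cyclic sum over $i,j,k$. The Jacobiator of $\Theta$ is
$$\Pi^{ijk}=\tfrac13\sum_{\rm cyc}\Theta^{kl}\partial_l\Theta^{ij}.$$

We work in $R=C^\infty(U)[[p_1,\dots,p_d]]$, with coordinates $y^i$ on $U$. Put $\partial_i=\partial/\partial y^i$ and $\partial^i=\partial/\partial p_i$. *Degree* means degree in $p$. We write $[f]_n$ for the part of $f$ of degree $n$, and $f_{\le n}$ for the part of degree at most $n$. The canonical bracket
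$$\{f,g\}=\partial_kf\,\partial^kg-\partial^kf\,\partial_kg$$
lowers total degree by one, and $\{y^i,g\}=\partial^ig$.

A *shift* is a vector of series
$$X^i=y^i+\sum_{n\ge1}\Gamma^i_n ,$$
with $\Gamma_n$ homogeneous of degree $n$. For $f\in R$, let $f(X)$ denote $f(X(y,p),p)$, defined by Taylor expansion at $y$. The map $f\mapsto f(X)$ commutes with multiplication by $p_j$. It is the identity plus an operator that raises degree, so it is a bijection of $R$.

Call a vector $T^i$ *transverse* if $p_iT^i=0$, and a skew matrix $T^{ij}$ *transverse* if $p_jT^{ij}=0$. A *universal polynomial* is a polynomial in $p$, the $\Theta^{ij}$ and their derivatives, with rational coefficients independent of $\Theta$.

**Theorem 1.** *For every $\Theta$ there is exactly one pair consisting of a shift $X$ and a skew matrix $\omega=\Theta+\sum_{n\ge1}\Theta_n$, with $\Theta_n$ homogeneous of degree $n$, such that*
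$$\{X^i,X^j\}=\omega^{ij}(X)\tag{1}$$
*and all $\Gamma_n,\Theta_n$ $(n\ge1)$ are transverse. It has the following properties.*

**(a)** *It is computed by the recurrences*
$$\Gamma^i_{n+1}=-\frac{p_jG_n^{ij}}{n+2},\qquad G_n^{ij}=\Big[\omega^{ij}_{\le n}(X_{\le n})-\{X^i_{\le n},X^j_{\le n}\}\Big]_n\qquad(n\ge0),\tag{2}$$
$$\Theta^{ij}_n=-\frac{p_kF_n^{ijk}}{n+2},\qquad F_n^{ijk}=\sum_{\rm cyc}\Big[\{X^k_{\le n},\,\omega^{ij}_{\le n-1}(X_{\le n})\}\Big]_{n-1}\qquad(n\ge1).\tag{3}$$

**(b)** *Replacing $\omega_{\le n}$ by $\Theta$ in (2) does not change $\Gamma_{n+1}$. Thus each $\Gamma_n$ is given by the same universal polynomial as in the Poisson case.*

**(c)** *Each $\Theta_n$ is a linear combination of the components of $\Pi$ and their derivatives, with universal polynomials as coefficients. The first is $\Theta_1^{ij}=-\Pi^{ijk}p_k$. In particular, $\omega=\Theta$ when $\Theta$ is Poisson.*

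### Translation into Kupriyanov's notation

Theorem 1 is the main result of [K, §§2–3], with uniqueness added. Take canonical variables $(y,\pi)$ and put $x=X(y,\alpha\pi)$ and $\tilde x=\pi$. Then
$$\{x^i,x^j\}=\alpha\,\omega^{ij}(x,\alpha\tilde x),\qquad \{x^i,\tilde x_j\}=\delta^i_j+O(\alpha),\qquad\{\tilde x_i,\tilde x_j\}=0 .$$
This is the canonical bracket in new formal coordinates, so it is symplectic. At $\tilde x=0$ the first bracket is $\alpha\Theta^{ij}(x)$.

The tensors of [K] are the coefficients in
$$\Gamma_n^i=\Gamma^{ij_1\dots j_n}p_{j_1}\cdots p_{j_n},\qquad \Theta_n^{ij}=\Theta^{ijk_1\dots k_n}p_{k_1}\cdots p_{k_n}.$$
Transversality says that their symmetrizations over the last $n+1$ indices vanish. This is the requirement in [K] that they have Young types $(n,1)$ and $(n,1,1)$.

The two recurrences in [K] are symmetrizing sums of $n+1$ and $n$ terms, with prefactors $-1/((n+1)(n+2))$ and $-1/(n(n+2))$. On contraction with the $p$'s, the terms of each sum become equal, which gives (2) and (3).

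## 2. Previous proofs and what is new

**The recursive proof.** The proof in [K] extends a recursion of Kupriyanov and Vassilevich [KV]. The later work of Kupriyanov and Szabo [KS, §2.4] relies on it, and I know of no other published proof of the full statement. It treats both $X$ and $\omega$ as unknowns and solves, at each order,
$$\sum_{\rm cyc}\partial^k\Theta_n^{ij}=-F_n^{ijk},\qquad\quad \partial^i\Gamma^j_{n+1}-\partial^j\Gamma^i_{n+1}=G_n^{ij}.\tag{4}$$
Both systems are overdetermined. The proof therefore needs a four-index integrability condition for $F_n$, obtained by cancelling twelve double brackets. It also needs a cyclicity condition for $G_n$, and a verification that the symmetrized tensors solve (4).

**Proofs by flows.** For Poisson bivectors, realizations go back to Weinstein [W] and Karasev [Ka]. Crainic and Mărcuţ [CM] gave a direct global proof, which Frejlich and Mărcuţ [FM] simplified using Dirac geometry. Cabrera and Dherin [CD] computed the formal expansion of Karasev's realization.

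The closest work to ours is that of Yudilevich [Y, Theorems 2.4 and 2.5]. For an arbitrary bivector, he solves the radial part of Weinstein's Maurer–Cartan equation. He then expresses the remaining part as an integral of the Jacobiator. Each step integrates a differential equation along a flow. The principle of solving only the radial equation, which he traces to Sternberg, is also used below. To reach Theorem 1 from his results, one would still have to invert the coordinate change, convert the Maurer–Cartan expression into brackets, and derive the recurrences.

**What is new.** We show that deriving the recurrences already proves the theorem. The matrix $\omega$ need not be solved for, because (1) defines it. The conditions on $\omega$ then become $d$ equations for the $d$ components of $X$, and each order is solved by dividing by $n+2$.

This removes both integrability conditions, both verifications, and the coupling between the two inductions in [K]. The proof uses no flows, differential equations or earlier realization theorems. Its only ingredients are Euler's identity, the chain rule, and one use of the Jacobi identity for the canonical bracket.

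Section 4, which is not needed for Theorem 1, identifies Kupriyanov's shift with Karasev's for every bivector.

## 3. Proof of Theorem 1

Let $T$ be transverse and homogeneous of degree $m$. Differentiating the transversality relation gives $p_j\partial^iT^j=-T^i$ for a vector, and $p_k\partial^iT^{jk}=p_k\partial^jT^{ki}=T^{ij}$ for a skew matrix. Together with Euler's identity $p_k\partial^kT=mT$, this gives
$$p_j(\partial^iT^j-\partial^jT^i)=-(m+1)\,T^i,\qquad\quad p_k\sum_{\rm cyc}\partial^kT^{ij}=(m+2)\,T^{ij}.\tag{5}$$

**Step 1: eliminate $\omega$.** Since $f\mapsto f(X)$ is bijective, every shift $X$ determines a unique skew matrix $\omega$ satisfying (1).

This $\omega$ has the required form if and only if $p_j(\omega^{ij}-\Theta^{ij})=0$. Indeed, in degree $1$ this equation says that $[\omega]_0=\Theta$, and in degree $n+1\ge2$ it says that $[\omega]_n$ is transverse. So we must show that exactly one shift with transverse $\Gamma_n$ satisfies
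$$p_j\big(\{X^i,X^j\}-\Theta^{ij}(X)\big)=0.\tag{6}$$

**Step 2: solve for $X$.** For $n\ge0$, the part of (6) of degree $n+1$ is
$$p_j\big(\partial^i\Gamma^j_{n+1}-\partial^j\Gamma^i_{n+1}\big)=b_n^i,\qquad\text{where}\quad b_n^i=p_j\Big[\Theta^{ij}(X_{\le n})-\{X^i_{\le n},X^j_{\le n}\}\Big]_n .$$
For transverse $\Gamma_{n+1}$, the left side equals $-(n+2)\Gamma^i_{n+1}$ by (5). The vector $b_n$ depends only on $X_{\le n}$. It is transverse because the matrix in square brackets is skew. Hence there is exactly one transverse solution, namely
$$\Gamma_{n+1}=-\frac{b_n}{n+2}.$$
By induction on $n$, this proves existence and uniqueness. The $\Theta_m$ are transverse by Step 1, so $b_n^i=p_jG^{ij}_n$. This proves (2) and (b).

**Step 3: read off $\omega$.** By (1), the Jacobi identity for $X^i,X^j,X^k$ is
$$\sum_{\rm cyc}\{X^k,\omega^{ij}(X)\}=0.$$
Its part of degree $n-1$ involves only $X_{\le n}$ and $\omega_{\le n}$, and $\Theta_n$ enters only through $\{y^k,\Theta_n^{ij}\}=\partial^k\Theta^{ij}_n$. That part is therefore
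$$\sum_{\rm cyc}\partial^k\Theta_n^{ij}+F_n^{ijk}=0.$$
Contracting with $p_k$ and using (5) gives (3).

Finally, the chain rule and (1) give $\{X^k,\Theta^{ij}(X)\}=(\omega^{kl}\partial_l\Theta^{ij})(X)$. Replacing $X_{\le n}$ by $X$ does not change $F_n$, so
$$F_n^{ijk}=\Big[\,3\Pi^{ijk}(X)+\sum_{m=1}^{n-1}\sum_{\rm cyc}\Big((\Theta_m^{kl}\partial_l\Theta^{ij})(X)+\{X^k,\Theta_m^{ij}(X)\}\Big)\Big]_{n-1}.$$
The right side is linear in $\Pi,\Theta_1,\dots,\Theta_{n-1}$ and their derivatives. Its coefficients are universal polynomials by (b). Thus (c) follows from (3) by induction, starting with $F_1=3\Pi$. ∎

**Remark.** The integrability conditions of [K] now follow as consequences. The first equation of (4) appeared in Step 3, and the second is the degree-$n$ part of (1). So $F_n$ and $G_n$, viewed as differential forms in $p$, are exact. The integrability conditions say that they are closed.

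## 4. Summing the series

Regard $p$ as a column vector, and put
$$v^i=\Theta^{ij}p_j,\qquad L^i{}_l=\partial_lv^i,\qquad P^{ij}=\Pi^{ijk}p_k .$$
For fixed $p$, let $x_t$ solve $\dot x_t=v(x_t)$ with $x_0=x$. The solution exists for $0\le t\le1$ when $(x,p)$ lies in a neighbourhood of $U\times\{0\}$. Define
$$Y(x,p)=\int_0^1x_t\,dt,\qquad J_t=\frac{\partial x_t}{\partial x},\qquad A=\frac{\partial Y}{\partial x}=\int_0^1J_t\,dt .$$
At $p=0$ we have $Y=x$ and $A=I$. By the inverse function theorem along a submanifold, $(x,p)\mapsto(Y,p)$ is a diffeomorphism between neighbourhoods of $U\times\{0\}$. Write its inverse as $(y,p)\mapsto(\hat X(y,p),p)$, and set
$$\hat\omega(x,p)=\Theta(x)-3\int_0^1W_r\,P(x_r)\,W_r^{\mathsf T}\,dr,\qquad W_r=A^{-1}\Big(\int_r^1J_t\,dt\Big)J_r^{-1}.\tag{7}$$

The map $\hat X$ is Karasev's (see [Ka, CD]), and (7) is a matrix form of Yudilevich's integral [Y, Theorem 2.5]. We derive what we need directly.

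**Theorem 2.** *Near $U\times\{0\}$, the identity $\{\hat X^i,\hat X^j\}=\hat\omega^{ij}(\hat X,p)$ holds. The Taylor series of $\hat X$ and $\hat\omega$ at $p=0$ are the series $X$ and $\omega$ of Theorem 1. If $\Theta$ is real analytic, these series converge near every point of $U\times\{0\}$.*

*Proof.* Put $B=\partial Y/\partial p$. At corresponding points, $\partial\hat X/\partial y=A^{-1}$ and $\partial\hat X/\partial p=-A^{-1}B$. Hence
$$\big(\{\hat X^i,\hat X^j\}\big)=A^{-1}(B-B^{\mathsf T})A^{-\mathsf T}.\tag{8}$$

Let $K_t=\partial x_t/\partial p$. Differentiating the flow equation gives
$$\dot J_t=L(x_t)J_t,\qquad \dot K_t=L(x_t)K_t+\Theta(x_t),\qquad J_0=I,\quad K_0=0.$$
Put $S_s=J_s^{-1}\Theta(x_s)J_s^{-\mathsf T}$, which is skew. Variation of constants gives $K_t=\int_0^tJ_tS_sJ_s^{\mathsf T}\,ds$.

Thus $B=\int_0^1K_t\,dt$ is an integral over the triangle $s<t$. After exchanging $s$ and $t$, the matrix $-B^{\mathsf T}$ is an integral over the triangle $t<s$. The two triangles fill the square:
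$$B-B^{\mathsf T}=\int_0^1\!\!\int_0^1J_t\,S_{\min(s,t)}\,J_s^{\mathsf T}\,ds\,dt.\tag{9}$$

By the definition of $\Pi$, we have $v^l\partial_l\Theta-L\Theta-\Theta L^{\mathsf T}=-3P$. Therefore $\dot S_r=-3J_r^{-1}P(x_r)J_r^{-\mathsf T}$. Inserting $S_{\min(s,t)}=\Theta(x)+\int_0^{\min(s,t)}\dot S_r\,dr$ into (9) gives
$$B-B^{\mathsf T}=A\,\Theta(x)\,A^{\mathsf T}+\int_0^1\Big(\int_r^1J_t\,dt\Big)\dot S_r\Big(\int_r^1J_s\,ds\Big)^{\mathsf T}dr .$$
With (8), this proves the bracket identity.

It remains to check transversality. Since $p\cdot v=0$, we have $p\cdot x_t=p\cdot x$. Averaging over $t$ gives $p\cdot(\hat X-y)=0$. Differentiating in $x$ instead gives $J_t^{\mathsf T}p=p$, and hence $W_r^{\mathsf T}p=(1-r)p$. Since $Pp=0$, it follows that $(\hat\omega-\Theta)p=0$.

The Taylor series of $\hat X$ and $\hat\omega$ therefore satisfy the conditions of Theorem 1, and by uniqueness they equal $X$ and $\omega$. If $\Theta$ is analytic, so are the flow, $\hat X$ and $\hat\omega$, which gives convergence. ∎

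**Low orders.** The first terms are
$$X=y-\tfrac12v+\tfrac1{12}Lv-\tfrac1{48}v^kv^l\partial_k\partial_lv+O(p^4),$$
$$\omega=\Theta-P-\tfrac14v^l\partial_lP+\tfrac18\big(LP+PL^{\mathsf T}\big)+O(p^3).$$
The May 2018 arXiv text of [K] displays $\Gamma_2$ with the opposite sign and $\Theta_2$ with different numerical coefficients. The values above are those produced by its general recurrences (2) and (3), and they agree with its octonionic example.

**Linear bivectors.** If $\Theta$ is linear, then $L$ depends only on $p$ and $x_t=e^{tL}x$. So the formula $X=\frac{L}{e^L-1}\,y$, familiar for Lie algebras, holds without the Jacobi identity. For the imaginary octonions, $Ly=2\,p\times y$, so $Lp=0$ and $L^2=-4|p|^2$ on $p^\perp$. Hence
$$X=y-p\times y+\big(|p|\cot|p|-1\big)\Big(y-\frac{(p\cdot y)\,p}{|p|^2}\Big).$$
This is the shift found by an ansatz in [K, §4.2].
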